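\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\newcommand{\E}{\mathbb E}
\newcommand{\mF}{\mathbb F}

\begin{document}

\title{On the bases of automorphism groups of doubly regular tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that, with probability tending to~$1$, a random set of $O(\log\log n)$ vertices of a doubly regular tournament on $n$ vertices is a base of its automorphism group. For infinitely many $n$, this estimate is exact up to a constant factor. The group has order $n^{O(\log\log n)}$, and each of its subgroups of bounded derived length has polynomial order. The same upper bounds hold for all odd order groups of automorphisms of Hadamard matrices.
\end{abstract}

\maketitle

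\section{Introduction}

Let $T$ be a tournament on a set $\Omega$ of $n\ge 3$ vertices. It is said to be {\it doubly regular} if the number of common out-neighbors of two distinct vertices does not depend on these vertices. Equivalently, the diagonal, the arc set of~$T$, and its transpose form a coherent configuration. Thus the homogeneous coherent configurations of rank~$3$ are of two kinds: the symmetric ones come from strongly regular graphs, and the antisymmetric ones from doubly regular tournaments. The latter include the Paley tournaments and correspond to the skew Hadamard matrices~\cite{RB}.\medskip

We are interested in how symmetric such an object can be. A standard measure is the size of a {\it base} of the automorphism group, i.e., of a set of vertices with trivial pointwise stabilizer. The method of Babai~\cite{B81} shows that $O(\log n)$ random vertices of a doubly regular tournament form a base with high probability, whence $|\aut(T)|\le n^{O(\log n)}$. We are not aware of any better general estimate. For strongly regular graphs other than the trivial, triangular, and lattice graphs and their complements, a quasipolynomial bound on the order of the group was conjectured in~\cite{B15}. Recently, bases of size $O(\log n)$ were found for all these graphs, independently in~\cite{DGMN} and~\cite{N}. This bound and the resulting bound on the order are attained, up to the implied constants, by the symplectic graphs, see~\cite{DGMN}.\medskip

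This leaves the question of whether the logarithmic bound is also exact in the antisymmetric case. If $\aut(T)$ is primitive, then it has a base of size at most~$3$, and the same is true of its coherent configuration \cite[Theorem~1.1]{P}. In general, however, $\aut(T)$ need not even be transitive. Nor is it enough that $|\aut(T)|$ is odd: the symplectic graph of the space $\mF_3^{2m}$ has fewer than $3^{2m}$ vertices and admits an elementary abelian group of order $3^{m(m+1)/2}$. We show that the answer is negative, and find the exact order of growth of the number of random vertices needed to form a base in the worst case. Random vertices are always chosen uniformly and independently.

\begin{theorem}\label{t1}
There is an absolute constant $c$ for which the following statements hold.
\begin{enumerate}
\item[{\rm (i)}] If $T$ is a doubly regular tournament on $n\ge 7$ vertices, then $\lceil c\log\log n\rceil$ random vertices form a base of $\aut(T)$ with probability at least $1-1/\log n$.
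\item[{\rm (ii)}] For infinitely many $n$, there is a doubly regular tournament $T$ on $n$ vertices such that $\log_7\log_7 n$ is at least~$1$ and $\lfloor\log_7\log_7 n\rfloor$ random vertices form a base of $\aut(T)$ with probability less than~$1/2$.
\end{enumerate}
\end{theorem}

In particular, $|\aut(T)|\le n^{O(\log\log n)}$. The proof of Theorem~\ref{t1} (Section~\ref{s6}) gives more for subgroups with a short derived series. It should be compared with the undirected case, where the order $n^{\Theta(\log n)}$ is attained already by elementary abelian groups.

\begin{theorem}\label{t2}
Let $T$ be a doubly regular tournament on $n$ vertices, and let $G\le\aut(T)$ have derived length~$\ell$. Then $|G|\le (n+1)^{10\ell}$. If $G$ is abelian, then $|G|\le(n+1)^{4/3}$.
\end{theorem}

The translation groups of the Paley tournaments show that the exponent $4/3$ cannot be replaced by a number less than~$1$.\medskip

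The upper bounds rest on the following observation (Section~\ref{s3}). Let an abelian group of odd order act on a Hadamard matrix, and sum the entries of a column over an orbit $\Delta$ of rows. The sum is odd, and it is divisible by the common length of the orbits into which the stabilizer of the column splits~$\Delta$. By orthogonality, the mean square of the sum is~$|\Delta|$. So fixing a random column reduces the orbit length to its square root, whereas counting the distinguishing columns guarantees only a constant factor. In Section~\ref{s4}, we carry this estimate along the derived series, and in Section~\ref{s5} we eliminate the derived length from the result. Apart from the exponent~$4/3$, the skewness of the matrix is needed only to ensure that the group has odd order. This leads to our last theorem.

\begin{theorem}\label{t3}
Let $G$ be an odd order group of automorphisms of a Hadamard matrix of order $N\ge 4$. Then there is a set of $O(\log\log N)$ rows and columns whose pointwise stabilizer in~$G$ is trivial. Moreover, $|G|\le N^{10\ell}$, where $\ell=O(\log\log N)$ is the derived length of~$G$.
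\end{theorem}

The parity assumption cannot be dropped, as is seen from the Sylvester matrices. We also indicate what is not proved here. Theorem~\ref{t1}(ii) concerns random bases only, and we do not know whether the size of a smallest base of $\aut(T)$ is bounded, or whether $|\aut(T)|$ is polynomial in~$n$. Our arguments are group-theoretic and give no bound for the Weisfeiler-Leman dimension of~$T$.\medskip

{\bf Notation.}

All groups and sets are finite, and $\log$ is the logarithm to base~$2$.

For a group $K$ acting on a set containing $x$, the orbit and stabilizer of $x$ are denoted by $x^K$ and~$K_x$.

The commutator subgroup of $K$ is $K'$, and $K=K^{(0)}\ge K^{(1)}\ge\cdots$ is the derived series. The derived length of $K$ is the least $\ell$ for which $K^{(\ell)}=1$.

The identity and all-one matrices are denoted by $I$ and~$J$.

The symbol $\E$ stands for expectation; $\E_{x\in X}$ is the average over~$X$. The constants implied by $O(\cdot)$ are absolute.

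\section{Tournaments and Hadamard matrices}\label{s2}

This section collects the known facts that we need. Short proofs are included for all of them except Lemma~\ref{l24} and the criterion~\eqref{e1}.

\subsection{Definitions.}
The {\it matrix} of a tournament $T$ on $\Omega$ is the skew-symmetric matrix $S$ such that $S(\alpha,\beta)=1$ for each arc $(\alpha,\beta)$. The tournament is doubly regular if and only if
\begin{equation}\label{e1}
SJ=0\quad\text{and}\quad SS^\top=nI-J,
\end{equation}
see~\cite{RB}. A permutation of order~$2$ reverses some arc of $T$. Hence $|\aut(T)|$ is odd.\medskip

A {\it Hadamard matrix} of order $N$ is a matrix $H$ with entries $\pm1$, row set $X$, and column set $Y$, such that $|X|=|Y|=N$ and $HH^\top=NI$. The matrix $H^\top$ is then also Hadamard. For $\Delta\subseteq X$ and $y\in Y$, put
$$
\sigma_\Delta(y)=\sum_{x\in\Delta}H(x,y).
$$
Since the rows are orthogonal,
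\begin{equation}\label{e2}
\E_{y\in Y}\,\sigma_\Delta(y)^2=|\Delta|.
\end{equation}
When $\Delta$ is an orbit, this is one of the usual equations of a tactical decomposition, cf.~\cite{D}.

\subsection{Group actions.}
We say that a group $G$ {\it acts on $H$} if it acts faithfully on each of the sets $X$ and $Y$, and
$$
H(x^g,y^g)=H(x,y),\qquad x\in X,\ y\in Y,\ g\in G.
$$
In this case, $G$ also acts on $H^\top$, and each column $y$ is constant on the orbits of $G_y$ in~$X$.

\begin{lemma}\label{l21}
Let $T$ be a doubly regular tournament on $\Omega$. Then $\aut(T)$ acts on a Hadamard matrix with $X=Y=\Omega\cup\{\infty\}$. Both actions are the natural action on $\Omega$ extended by the fixed point~$\infty$.
\end{lemma}

\begin{proof}
Let $H$ coincide with $I+S$ on $\Omega\times\Omega$. Put $H(\infty,y)=1$ for all $y$, and $H(\alpha,\infty)=-1$ for $\alpha\in\Omega$. By~\eqref{e1}, the row sums of $I+S$ equal~$1$ and $(I+S)(I+S)^\top=(n+1)I-J$. Thus $HH^\top=(n+1)I$. The invariance of $H$ is clear.
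\end{proof}

An {\it automorphism} of a Hadamard matrix $H$ is a pair $(P,Q)$ of signed permutation matrices such that $PHQ^\top=H$. For groups of odd order, the signs can be removed.

\begin{lemma}\label{l22}
Let $G$ be an odd order group of automorphisms of $H$. Then after multiplying some rows and columns of $H$ by~$-1$, the group $G$ acts on~$H$.
\end{lemma}

\begin{proof}
The matrices $P$ permute the vectors $\pm e_x$, $x\in X$, where the $e_x$ form the standard basis. An element taking $e_x$ to $-e_x$ has even order. Hence no orbit of $G$ contains two opposite vectors. Choosing one orbit from each pair of opposite orbits, we obtain a basis permuted by~$G$. Do the same for the columns. In the new bases, all $P$ and $Q$ are permutation matrices. Since $H$ is invertible, $P=I$ if and only if $Q=I$. So both actions are faithful.
\end{proof}

\subsection{The order and derived length.}
The next lemma is the argument of Babai~\cite{B81} in the special case at hand.

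\begin{lemma}\label{l23}
If $G$ acts on a Hadamard matrix of order $N\ge 2$, then $\log|G|\le 3(\log N)^2$.
\end{lemma}

\begin{proof}
Two distinct rows agree in exactly half of the columns. Choose $b=\lceil 2\log N\rceil$ random columns. The probability that some two distinct rows agree in all of them is at most $\binom{N}{2}2^{-b}<1$. Hence there are $b$ columns distinguishing all the rows. An element of $G$ fixing these columns fixes every row and so is the identity. Thus $|G|\le N^b$, and $b\le 3\log N$.
\end{proof}

The following statement combines the Feit--Thompson theorem~\cite{FT} with Glasby's logarithmic bound for the derived length of a solvable group in terms of its composition length~\cite{Gl}.

\begin{lemma}\label{l24}
Every group of odd order is solvable. There is an absolute constant $c_0$ such that a solvable group of composition length $m$ has derived length at most $c_0\log(m+1)$.
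\end{lemma}

\subsection{The Goldberg product.}
The construction below is due to Goldberg~\cite{Go}.

\begin{lemma}\label{l25}
Let $T$ be a doubly regular tournament on $\Omega$ with matrix~$S$. Then
$$
\widehat S=S\otimes S\otimes S+S\otimes J\otimes I+I\otimes S\otimes J+J\otimes I\otimes S
$$
is the matrix of a doubly regular tournament $\widehat T$ on $\Omega^3$. The group $\aut(T)^3$, acting coordinatewise, is contained in $\aut(\widehat T)$.
\end{lemma}

\begin{proof}
Each summand is skew-symmetric, annihilates the all-one vector, and is invariant under $\aut(T)^3$. For two triples, write $1$ in each coordinate where they differ and $0$ elsewhere. The four summands are nonzero precisely on the pairs of triples with the patterns
$$
(1,1,1),\qquad (1,*,0),\qquad (0,1,*),\qquad (*,0,1),
$$
where $*$ is arbitrary. These patterns partition $\{0,1\}^3\setminus\{(0,0,0)\}$. So $\widehat S$ is the matrix of a tournament.

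For any two distinct summands, there is a coordinate where one has $S$ and the other has~$J$. Since $SJ=JS=0$, all mixed terms in $\widehat S\,\widehat S^\top$ vanish. Put $U=J/n$ and $V=I-U$. By~\eqref{e1},
$$
\widehat S\,\widehat S^\top=n^3\,(V\otimes V\otimes V+V\otimes U\otimes I+I\otimes V\otimes U+U\otimes I\otimes V).
$$
Substituting $I=U+V$ and using the same partition, we see that the sum in parentheses is $I\otimes I\otimes I-U\otimes U\otimes U$. Thus \eqref{e1} holds for~$\widehat S$.
\end{proof}

\section{Orbits and their splitting}\label{s3}

In this section, $K$ is a group of odd order acting on a Hadamard matrix $H$ with row set $X$ and column set~$Y$.\medskip

Fix $x\in X$ and put $\Delta=x^K$. The subgroup $K'$ is normal in $K$, so its orbits in $\Delta$ form a system of blocks $\overline\Delta$, each of size $|x^{K'}|$. The group induced by $K$ on $\overline\Delta$ is abelian and transitive, and hence regular. Therefore for every $y\in Y$, all orbits of $K_y$ on $\overline\Delta$ have the same length. We denote it by $t(x,y)$. The set $x^{K_y}$ lies in the union of $t(x,y)$ blocks, whence
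\begin{equation}\label{e3}
|x^{K_y}|\le t(x,y)\,|x^{K'}|.
\end{equation}

\begin{lemma}\label{l31}
For each $x\in X$, we have $\E_{y\in Y}\,t(x,y)^2\le|x^K|$.
\end{lemma}

\begin{proof}
Let $y\in Y$, and let $\Gamma\subseteq\Delta$ be an orbit of $K_y$. Sending a row to its block, we obtain a $K_y$-equivariant map from $\Gamma$ onto an orbit of $K_y$ on~$\overline\Delta$. The fibers of this map have equal sizes, so $t(x,y)$ divides~$|\Gamma|$. The column $y$ is constant on each such $\Gamma$. Consequently, $t(x,y)$ divides $\sigma_\Delta(y)$.

On the other hand, $|\Delta|$ divides $|K|$. Thus $\sigma_\Delta(y)$ is the sum of an odd number of terms $\pm1$ and cannot be zero. It follows that
$$
t(x,y)\le|\sigma_\Delta(y)|.
$$
It remains to apply~\eqref{e2}.
\end{proof}

For a group $L$ acting on a set $Z$, put
$$
\varphi_Z(L)=\E_{z\in Z}\log|z^L|.
$$
This number lies between $0$ and $\log|Z|$ and does not increase when $L$ is replaced by a subgroup.

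\begin{corollary}\label{c32}
The following inequalities hold:
$$
\E_{y\in Y}\,\varphi_X(K_y)\le\tfrac12\varphi_X(K)+\varphi_X(K'),\qquad
\E_{x\in X}\,\varphi_Y(K_x)\le\tfrac12\varphi_Y(K)+\varphi_Y(K').
$$
\end{corollary}

\begin{proof}
By the concavity of the logarithm and Lemma~\ref{l31},
$$
\E_{y\in Y}\log t(x,y)\le\tfrac12\log\E_{y\in Y}\,t(x,y)^2\le\tfrac12\log|x^K|.
$$
Taking logarithms in~\eqref{e3} and averaging over $x$ and $y$, we get the first inequality. The second is the first one for the matrix~$H^\top$.
\end{proof}

\section{An estimate for random stabilizers: general statement}\label{s4}

Let a group $G$ act on a Hadamard matrix of order~$N$. Choose independent uniformly distributed pairs $(x_1,y_1),(x_2,y_2),\ldots$ in $X\times Y$. For $b\ge 0$, denote by $G_b$ the pointwise stabilizer in $G$ of the rows $x_1,\ldots,x_b$ and the columns $y_1,\ldots,y_b$. In particular, $G_0=G$.

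\begin{theorem}\label{t41}
Assume that $G$ has odd order and derived length $\ell\ge1$. Then for every integer $m\ge0$,
\begin{equation}\label{e4}
\E\log|G_{5(\ell-1)+m}|\le 8\,(3/4)^m\log N.
\end{equation}
Moreover, $|G|\le N^{10\ell}$.
\end{theorem}

\begin{proof}
For $K\le G$, put $\psi(K)=\varphi_X(K)+\varphi_Y(K)$. For $0\le i\le\ell$ and $b\ge0$, put
$$
e(i,b)=\E\,\psi(G^{(i)}\cap G_b).
$$
Then
\begin{equation}\label{e5}
e(i,b)\le 2\log N\quad\text{and}\quad e(\ell,b)=0.
\end{equation}

{\bf Claim.} {\it If $0\le i<\ell$ and $b\ge 0$, then $e(i,b)\le 2\cdot4^{\ell-1-i}\,(3/4)^b\log N$.}\medskip

To prove the Claim, fix the first $b$ pairs and put $K=G^{(i)}\cap G_b$. Then $K'\le G^{(i+1)}\cap G_b$. The pair $(x,y)=(x_{b+1},y_{b+1})$ is independent of~$K$, and $G^{(i)}\cap G_{b+1}=K_x\cap K_y$. By the monotonicity of $\varphi_X$ and $\varphi_Y$,
$$
\psi(G^{(i)}\cap G_{b+1})\le\varphi_X(K_y)+\varphi_Y(K_x).
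$$
By Corollary~\ref{c32}, the average of the right-hand side over $(x,y)$ is at most
$$
\tfrac12\psi(K)+\psi(K')\le\tfrac12\psi(G^{(i)}\cap G_b)+\psi(G^{(i+1)}\cap G_b).
$$
Averaging over the first $b$ pairs, we arrive at
\begin{equation}\label{e6}
e(i,b+1)\le\tfrac12\,e(i,b)+e(i+1,b).
\end{equation}
Now use induction on $b$. For $b=0$, the Claim follows from~\eqref{e5}. Suppose that it holds for~$b$. Then $e(i+1,b)\le 2\cdot4^{\ell-2-i}(3/4)^b\log N$; for $i=\ell-1$, this is true by~\eqref{e5}. Since
$$
\tfrac12\cdot4^{\ell-1-i}+4^{\ell-2-i}=\tfrac34\cdot4^{\ell-1-i},
$$
inequality~\eqref{e6} gives the Claim for $b+1$.\medskip

Let us pass from orbits to orders. We have
$$
|G_b:G_{b+1}|\le|x_{b+1}^{\,G_b}|\cdot|y_{b+1}^{\,G_b}|,
$$
and hence
$$
\E\log|G_b|-\E\log|G_{b+1}|\le e(0,b).
$$
The probability that some row is missing among $x_1,\ldots,x_b$ tends to zero as $b\to\infty$. Since $G$ is faithful on $X$, it follows that $\E\log|G_b|\to0$. Thus,
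\begin{equation}\label{e7}
\E\log|G_b|\le\sum_{j\ge b}e(0,j).
\end{equation}
Because $(3/4)^5<1/4$, the Claim implies that
$$
e(0,5(\ell-1)+m)\le2\,(3/4)^m\log N,\qquad m\ge0.
$$
Summing the geometric series in~\eqref{e7}, we obtain~\eqref{e4}. Finally, take $b=0$ in~\eqref{e7} and estimate the first $5(\ell-1)$ terms by~\eqref{e5}. This yields
$$
\log|G|\le10(\ell-1)\log N+8\log N\le 10\,\ell\log N,
$$
as required.
\end{proof}

\section{An estimate for random stabilizers: in terms of the order of the matrix}\label{s5}

The estimate in Theorem~\ref{t41} involves the derived length, which is usually unknown. However, the rough bound of Lemma~\ref{l23} is enough to control it. We keep the notation of Section~\ref{s4}.

\begin{theorem}\label{t51}
Let a group $G$ of odd order act on a Hadamard matrix of order $N\ge4$. Then $G$ has derived length $O(\log\log N)$, and there is $b=O(\log\log N)$ such that $G_b=1$ with probability at least $1-1/\log N$.
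\end{theorem}

\begin{proof}
We may assume that $G\ne1$. The composition length of $G$ is at most $\log|G|$, and $\log|G|\le3(\log N)^2$ by Lemma~\ref{l23}. So by Lemma~\ref{l24}, the group $G$ is solvable of derived length $\ell=O(\log\log N)$. Put
$$
m=3\,\lceil\log(8(\log N)^2)\rceil\quad\text{and}\quad b=5(\ell-1)+m.
$$
Then $b=O(\log\log N)$. Since $(3/4)^3<1/2$, inequality~\eqref{e4} gives $\E\log|G_b|\le1/\log N$. If $G_b\ne1$, then $\log|G_b|\ge1$. Therefore the probability of this event is at most $1/\log N$.
\end{proof}

For abelian groups, one more application of~\eqref{e2} improves the exponent.

\begin{theorem}\label{t52}
Let an abelian group $A$ of odd order act on a Hadamard matrix of order~$N$. Assume that $X=Y$ and the two actions coincide. Then $|A|\le N^{4/3}$.
\end{theorem}

\begin{proof}
Let $z_1,z_2,\ldots$ be independent uniformly distributed points of~$X$. Denote by $A(b)$ the pointwise stabilizer of $z_1,\ldots,z_b$ in $A$, and put $f_b=\E\,\varphi_X(A(b))$. The index $|A(b):A(b+1)|$ is the length of the $A(b)$-orbit of $z_{b+1}$. As in the derivation of~\eqref{e7}, this implies that $\log|A|=\sum_{b\ge0}f_b$. By Corollary~\ref{c32}, we have $f_{b+1}\le f_b/2$. Thus,
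\begin{equation}\label{e8}
\log|A|\le f_0+2f_1\quad\text{and}\quad 3f_1\le f_0+f_1.
\end{equation}

Let $x,y\in X$, and consider $\Delta=y^{A_x}$ as a set of rows. Since $A$ is abelian, $A_x$ fixes each point $z\in x^A$. So the column $z$ is constant on $\Delta$, and $\sigma_\Delta(z)^2=|\Delta|^2$. By~\eqref{e2}, it follows that $|x^A|\,|\Delta|^2\le N|\Delta|$, that is,
$$
|x^A|\cdot|y^{A_x}|\le N.
$$
Taking logarithms and averaging over $x$ and $y$, we get $f_0+f_1\le\log N$. Together with~\eqref{e8}, this shows that
$$
\log|A|\le(f_0+f_1)+f_1\le\tfrac43\log N.\qedhere
$$
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2}, and \ref{t3}}\label{s6}

{\bf Proof of Theorem~\ref{t1}.} The group $G=\aut(T)$ has odd order. By Lemma~\ref{l21}, it acts on a Hadamard matrix of order $N=n+1$ with $X=Y=\Omega\cup\{\infty\}$. By Theorem~\ref{t51}, there is $b=O(\log\log n)$ such that $2b$ random points of $\Omega\cup\{\infty\}$ have trivial pointwise stabilizer in $G$ with probability at least $1-1/\log n$. Replace each occurrence of $\infty$ among these points by a new random vertex of~$T$. The result is a sequence of $2b$ independent uniformly distributed vertices. Since $G$ fixes $\infty$, the replacement does not enlarge the stabilizer. Neither does adding further vertices. This proves statement~(i).\medskip

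To prove statement~(ii), let $T_0$ be the Paley tournament on $\mF_7$, whose arcs are the pairs $(\alpha,\beta)$ with $\beta-\alpha\in\{1,2,4\}$. Multiplication by~$2$ is an automorphism of $T_0$ of order~$3$ that fixes~$0$. For $j\ge1$, define $T_j=\widehat{T_{j-1}}$ as in Lemma~\ref{l25}, and put $u=3^j$. By that lemma and induction on~$j$, the tournament $T_j$ is doubly regular, its vertex set is $\mF_7^{\,u}$, and multiplying any one coordinate by~$2$ is an automorphism of it. In particular, $T_j$ has $n=7^u$ vertices.

Let $j\ge 2$, so that $\log_7\log_7 n=\log_7u\ge1$, and choose $b=\lfloor\log_7u\rfloor$ random vertices. If all of them have zero in some coordinate, then they are fixed by the multiplication of this coordinate by~$2$, and do not form a base. For a given coordinate, this happens with probability $7^{-b}\ge1/u$. These events are independent for distinct coordinates. Hence the chosen vertices form a base with probability at most
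$$
(1-1/u)^u<1/2,
$$
as required.\hfill$\square$\medskip

{\bf Proof of Theorem~\ref{t2}.} We may assume that $G\ne1$. The group $G$ has odd order and acts on the Hadamard matrix of order $n+1$ from Lemma~\ref{l21}. The first inequality follows from Theorem~\ref{t41}. The actions of $G$ on the rows and columns of this matrix coincide, so the second inequality follows from Theorem~\ref{t52}.\hfill$\square$\medskip

{\bf Proof of Theorem~\ref{t3}.} Again, let $G\ne1$. By Lemma~\ref{l22}, we may assume that $G$ acts on the matrix. The change of signs does not affect the permutations of rows and columns induced by~$G$. Since $1-1/\log N>0$, Theorem~\ref{t51} provides the required set of rows and columns, as well as the bound for~$\ell$. The inequality $|G|\le N^{10\ell}$ holds by Theorem~\ref{t41}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{B81}
L.~Babai, {\it On the order of uniprimitive permutation groups}, Ann. of Math. (2) {\bf 113} (1981), 553--568.

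\bibitem{B15}
L.~Babai, {\it On the automorphism groups of strongly regular graphs II}, J. Algebra {\bf 421} (2015), 560--578.

\bibitem{DGMN}
R.~Dbouk, J.~Germany, A.~E.~Mouawad, and S.~Najem, {\it Probing the symmetries of strongly regular graphs and a resolution of two conjectures of Babai}, arXiv:2612.24914 (2026).

\bibitem{D}
P.~Dembowski, {\it Finite Geometries}, Springer, Berlin, 1968.

\bibitem{FT}
W.~Feit and J.~G.~Thompson, {\it Solvability of groups of odd order}, Pacific J. Math. {\bf 13} (1963), 775--1029.

\bibitem{Gl}
S.~P.~Glasby, {\it The composition and derived lengths of a soluble group}, J. Algebra {\bf 120} (1989), 406--413.

\bibitem{Go}
K.~Goldberg, {\it Hadamard matrices of order cube plus one}, Proc. Amer. Math. Soc. {\bf 17} (1966), 744--746.

\bibitem{N}
T.~Novotn\'y, {\it The Weisfeiler--Leman dimension of strongly regular graphs}, arXiv:2612.29404 (2026).

\bibitem{P}
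I.~Ponomarenko, {\it Bases of schurian antisymmetric coherent configurations and isomorphism test for schurian tournaments}, arXiv:1108.5645 (2011).

\bibitem{RB}
K.~B.~Reid and E.~Brown, {\it Doubly regular tournaments are equivalent to skew Hadamard matrices}, J. Combin. Theory Ser. A {\bf 12} (1972), 332--338.

\end{thebibliography}

\end{document}
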